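\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sp}{Sp}

\title{\bf Galois representations and Hilbert-Siegel modular forms of low weight}
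\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sorensen attached Galois representations to certain genus two Hilbert-Siegel cusp forms of weights $k_1\geq k_2\geq 3$. He showed that they are irreducible, potentially semistable, and crystalline at the unramified places above $\ell$. We allow $k_2=2$, where the representations are only known as $\ell$-adic limits. We prove that they are crystalline at every unramified place above $\ell$, with no condition on the Satake parameters, and that local-global compatibility holds wherever the local parameter has no monodromy. Over $\Q$, and in parallel weight two over any totally real field, they are potentially semistable for every $\ell$. They are irreducible for almost all $\ell$, and for all odd $\ell$ over $\Q$. The crystallinity theorem is proved for weakly regular, odd, conjugate self-dual cusp forms on $\GL(n)$.
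\end{abstract}

\section{Introduction}

A Hilbert-Siegel cusp form of genus two over a totally real field $F$ has a weight $(k_1(\tau),k_2(\tau))$ at each real place $\tau$. If every $k_2(\tau)$ is at least three, its Galois representations are built from the cohomology of Shimura varieties, and they inherit good local properties from geometry. The forms of \emph{low weight}, with $k_2(\tau)=2$ for some $\tau$, include those which should correspond to abelian surfaces. Their Galois representations are obtained by congruences, and in general it has not even been known that they are Hodge-Tate. In this paper we extend a large part of the main theorem of Sorensen's article [So] to these weights.

\medskip

\noindent Let $\pi$ be a cuspidal automorphic representation of $\GSp(4)$ over $F$ whose lift to $\GL(4)$ is cuspidal. We assume that each archimedean component $\pi_\tau$ lies in the $L$-packet of the holomorphic discrete series, or limit of discrete series, of weight
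$$
k_1(\tau)\geq k_2(\tau)\geq 2,\qquad k_1(\tau)+k_2(\tau)\equiv \bw+1 \pmod 2,
$$
with central character $a\mapsto a^{3-\bw}$. The integer $\bw$ is independent of $\tau$. For a finite place $v$, let $(r_v,N_v)$ be the Weil-Deligne representation which Gan and Takeda [GT] attach to $\pi_v\otimes|c|^{-3/2}$, where $c$ is the similitude character.

Fix $\iota:\bar\Q_\ell\simeq\C$. By work of Taylor [Ta] and Mok [Mo1, Theorems 3.5 and 4.14], there is a continuous semisimple representation
$$
\rho_{\pi,\iota}:G_F=\Gal(\bar F/F)\to\GL_4(\bar\Q_\ell)
$$
such that $\iota\WD(\rho_{\pi,\iota}|_{G_{F_v}})^{ss}\simeq r_v$ for $v\nmid\ell$. It satisfies $\rho_{\pi,\iota}\simeq\rho_{\pi,\iota}^\vee\otimes\chi$, where $\chi$ is the totally odd character of Hodge-Tate weight $\bw$ corresponding to $\omega_\pi|\cdot|^{-3}$. Through $\iota$, a real place $\tau$ is an embedding into $\bar\Q_\ell$, so it lies above a place $v|\ell$. The Sen weights at $\tau$ are
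\begin{equation}\label{wts}
\tfrac12(\bw+3-k_1-k_2)+\{0,\ k_2-2,\ k_1-1,\ k_1+k_2-3\}.
\end{equation}
The conjecture stated in [So] for $k_2\geq3$ has the following natural extension.

\medskip

\noindent{\bf Conjecture.} {\it The representation $\rho_{\pi,\iota}$ is irreducible. At $v|\ell$ it is potentially semistable, and it is crystalline if $\pi_v$ is unramified. At every finite place, $\pi_v$ is essentially tempered and}
\begin{equation}\label{lgc}
\iota\WD(\rho_{\pi,\iota}|_{G_{F_v}})^{F\text{-}ss}\simeq(r_v,N_v).
\end{equation}

\noindent Suppose first that every $k_2(\tau)\geq3$. Sorensen proves this, with (\ref{lgc}) for $v\nmid\ell$, when $\pi$ is globally generic and has a Steinberg component. The local assertions are now known without those two hypotheses [Mo1]. Irreducibility is known for almost all $\ell$; see [Ra], [CGe] and [Hui].

In low weight, Jorza [Jo] and Mok [Mo1] proved crystallinity at an unramified place provided the four Satake parameters are \emph{distinct}. Boxer and Pilloni [BP] treat regular principal series in a more general setting. Over $\Q$, Weiss [We] showed that Jorza's condition holds for a set of primes $\ell$ of density one. He also showed that $\rho_{\pi,\iota}$ is irreducible whenever it is de Rham and $\ell\geq5$. Our main result is the following.

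\medskip

\noindent{\bf Theorem A.} {\it Let $\pi$ be as above, with arbitrary weights $k_1(\tau)\geq k_2(\tau)\geq2$.
\begin{enumerate}
\item If $v|\ell$ and $\pi_v$ is unramified, then $\rho_{\pi,\iota}$ is crystalline at $v$.
\item Let $v$ be any finite place with $N_v=0$. If $v|\ell$, then $\rho_{\pi,\iota}$ is potentially crystalline at $v$. Whether or not $v$ divides $\ell$, (\ref{lgc}) holds.
\item Let $v|\ell$, and let $\pi_v$ be arbitrary. Assume $k_2(\tau)=2$ for all $\tau$ above $v$. Assume also that $F_v=\Q_\ell$, or that $k_1(\tau)=2$ for all $\tau$ above $v$. Then $\rho_{\pi,\iota}$ is potentially semistable at $v$.
\item For all but finitely many $\ell$, the representation $\rho_{\pi,\iota}$ is irreducible for every $\iota$. If $F=\Q$, this holds for every odd $\ell$.
\end{enumerate}}

\noindent In the first three parts, (\ref{wts}) is therefore the list of Hodge-Tate weights. The prime $2$ is left out of part 4 only because we use the Fontaine-Mazur conjecture for $\GL(2)$ over $\Q$. The preprint [OAI] announces the case we would need; granting it, the word ``odd'' can be deleted.

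\medskip

\noindent{\bf Corollary.} {\it If $F=\Q$, or if $\pi$ has parallel weight $(2,2)$, then $\rho_{\pi,\iota}$ is geometric in the sense of Fontaine and Mazur for every $\ell$ and $\iota$.}

\medskip

\noindent Part 1 also shows that the theorem on residual images in [We, Theorem 1.2], which is stated for the crystalline primes, applies to all but finitely many primes.

\medskip

\noindent As in [So], we pass to a general linear group over a CM field $L$. Let $\Pi$ be a conjugate self-dual cuspidal representation of $\GL(n)$ over $L$, with $n\geq2$. Following [FP], it is \emph{algebraic} if its infinitesimal characters have entries in $\frac{n-1}2+\Z$, and \emph{weakly regular} if no entry occurs more than twice. It is \emph{odd} if $L^\Sigma(s,\Pi,\mathrm{As}^{(-1)^{n-1}})$ has a pole at $s=1$. Here and below, $\Sigma$ is a large finite set of places. Under these three conditions there is a semisimple Galois representation $\rho_{\Pi,\iota}$ matching $\Pi\otimes|\det|^{(1-n)/2}$ at almost all places [FP], [BP].

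\medskip

\noindent{\bf Theorem B.} {\it Let $\Pi$ be conjugate self-dual, cuspidal, algebraic, weakly regular and odd. Let $u|\ell$, and put $(r,N)=\rec(\Pi_u\otimes|\det|^{(1-n)/2})$. Let $K/L_u$ be a finite Galois extension with $r(I_K)=1$. Then
$$
\det(X-r(\Frob_K)\mid\ker N)
$$
divides the characteristic polynomial of the linear Frobenius on $D_{cris}(\rho_{\Pi,\iota}|_{G_K})$. In particular, $\rho_{\Pi,\iota}$ is crystalline at $u$ if $\Pi_u$ is unramified, and potentially crystalline if $N=0$. If $\Pi_u$ is any principal series, then $\iota\WD(\rho_{\Pi,\iota}|_{G_{L_u}})^{F\text{-}ss}\simeq(r,0)$.}

\medskip

\noindent This removes the regularity hypothesis on $\Pi_u$ from the corresponding theorem of [BP].

Here is the idea. The earlier proofs use Kisin's interpolation of crystalline periods [Kis], which gives one period for each distinct eigenvalue of a Hecke operator $U$ at $\ell$. When Satake parameters coincide, $U$ has Jordan blocks on the classical forms. The eigenvariety then contains a non-reduced subscheme on which $U$ varies while the Galois pseudocharacter is constant. We show that on any such subscheme, $U$ is a root of the characteristic polynomial of crystalline Frobenius. A Jordan block of size $m$ thus produces $m$ periods.

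Bella\"{\i}che and Chenevier [BC, Chapter 3] interpolate periods over non-reduced subschemes under a multiplicity one hypothesis. Our Proposition \ref{key} needs no such hypothesis, and no irreducibility. The use of Jordan blocks is reminiscent of the doubling method for weight one forms modulo $\ell$, due to Wiese [Wi] and Calegari-Geraghty [CGr]. The irreducibility argument follows the pattern of [Ra], [CGe] and [We].

\medskip

\noindent We do not prove the whole conjecture. In low weight we say nothing about temperedness, or about (\ref{lgc}) when $N_v\neq0$. Potential semistability at places with $N_v\neq0$ remains open outside part 3, and so does irreducibility at finitely many $\ell$ when $F\neq\Q$. Like [Mo1] and [FP], we rely on the endoscopic classification, in the forms given in [GTa] and [Mo2]. We also use results from the preprints [BP] and [Zh].

\section{Lifting and base change}

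\subsection{Conventions}

We usually suppress $\iota$. Uniformizers correspond to geometric Frobenius elements, and the cyclotomic character $\epsilon$ has Hodge-Tate weight $-1$. The valuation on $\bar\Q_\ell$ satisfies $\val(\ell)=1$. Coefficients lie in a finite extension $E$ of $\Q_\ell$, which we enlarge when necessary.

Let $K/\Q_\ell$ be finite, with uniformizer $\varpi$, residue field of order $q=\ell^f$, and maximal unramified subfield $K_0$. For a representation $V$, let $D_K(V)$ be the component of $D_{cris}(V|_{G_K})$ at a fixed embedding $K_0\to E$. It carries the linear map $\phi=\varphi^f$, and we put
$$
P_K(V;X)=\det(X-\phi\mid D_K(V)).
$$
This polynomial has degree $\dim V$ exactly when $V|_{G_K}$ is crystalline.

We write $D_{rig}(V)$ for the $(\varphi,\Gamma)$-module of $V|_{G_K}$ over the Robba ring. We write $\cR(\delta)$ for the rank one module attached to a character $\delta$ of $K^*$ in [KPX]. Let $\unr(a)$ be the unramified character with $\varpi\mapsto a$, and let $\tau$ run over the embeddings of $K$. Then $\cR(\unr(a)\prod_\tau\tau^{-h_\tau})$ is crystalline, with $\phi=a$ and weights $h_\tau$. Decreasing the $h_\tau$ gives a submodule.

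\subsection{Solvable base change}

\begin{lem}\label{bc}
In the situation of Theorem B, there is a CM field $L'$, obtained from $L$ by a tower of cyclic extensions, with the following properties. The field $K$ is the completion of $L'$ at a place above $u$. Every place of $L'$ above $\ell$ is split over the maximal totally real subfield. The base change $\Pi_{L'}$ satisfies the hypotheses of Theorem B, and has Iwahori-fixed vectors at all places above $\ell$.
\end{lem}

\noindent{\it Proof.} A totally real field has totally real solvable Galois extensions with prescribed Galois completions at finitely many finite places, linearly disjoint from any given finite extension [CHT, Lemma 4.1.2]. Apply this twice, starting from the maximal totally real subfield of $L$. The first extension is given the same completions above $\ell$ as $L$, which arranges the splitting. The second has completion $K$ at the place below $u$, and kills the action of inertia in the local parameters at the other places above $\ell$. Let $L'$ be the composite with $L$.

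Let $H$ be the Zariski closure of the image of $\rho=\rho_{\Pi,\iota}$. By linear disjointness from the fixed field of $\rho^{-1}(H^\circ)$, we can ensure that $\rho(G_{L'})$ is dense in $H$. Suppose cuspidality were lost at a step $L_2/L_1$ of prime degree. Then $\Pi_{L_1}$ has a self-twist [AC], so $\tr\rho$ vanishes on a coset of $G_{L_2}$, and hence on $H$. This is absurd.

Finally, at each step the new Asai $L$-function is the product of the old one and some of its twists. None of these vanishes at $s=1$ [Sh], so oddness is preserved. $\square$

\subsection{From $\GSp(4)$ to $\GL(4)$}\label{lift}

By [GTa], the lift $\Pi$ of $\pi$ has the same local parameters as $\pi$ at every place, and $L^\Sigma(s,\Pi,\wedge^2\otimes\omega_\pi^{-1})$ has a pole at $s=1$. Conversely, a cuspidal $\Pi$ with such a pole, and with archimedean parameters of the kind we consider, is the lift of a $\pi$ as in the introduction. The proof of Lemma \ref{bc} shows that these conditions survive suitably disjoint totally real solvable base change.

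Given $v|\ell$, choose a CM quadratic extension $L/F$ in which $v$ splits and for which $\Pi_L$ is cuspidal. Let $u|v$. As in [So, section 3.3], choose an algebraic Hecke character $\psi$ of $L$ extending $\omega_\pi^{-1}$. Then $\Pi_L\otimes\psi$ is conjugate self-dual and algebraic. It is weakly regular by (\ref{wts}). It is odd by [Sh], since its $\mathrm{As}^-$ $L$-function is
$$
L^\Sigma(s,\Pi,\wedge^2\otimes\omega_\pi^{-1})\,L^\Sigma(s,\Pi,\mathrm{Sym}^2\otimes\omega_\pi^{-1}\omega_{L/F}).
$$
Its Galois representation is $\rho_{\pi,\iota}|_{G_L}\otimes\psi$. We may multiply $\psi$ by the quotient of a finite order character by its conjugate. In this way $\psi|_{\cO_u^*}$ can be made equal to any given character of finite order.

\section{Crystalline periods in families}

Let $\cG$ be a profinite group with a continuous homomorphism $G_K\to\cG$. Let $R$ be a reduced affinoid algebra over $E$, and $\Theta:\cG\to R$ a continuous pseudocharacter of dimension $n$. For a point $z$ of $\Sp R$, let $\rho_z$ be the semisimple representation of $\cG$ with trace $\Theta_z$.

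We will use [BC, Lemma 7.8.11], which provides a proper surjective map $Y\to\Sp R$ with the following properties. The space $Y$ is reduced, and each of its irreducible components is generically finite over a component of $\Sp R$. There is a vector bundle $\mathcal V$ on $Y$ with a continuous action of $\cG$ of trace $\Theta$. The fibres of $\mathcal V$ are semisimple over a dense Zariski open set.

\begin{prop}\label{key}
Let $\delta:K^*\to R^*$ be a continuous character. Assume there is a nonzero map $\cR(\delta_z)\to D_{rig}(\rho_z)$ for a Zariski dense set of points $z$. Let $A$ be a finite-dimensional quotient of $R$ such that
\begin{itemize}
\item the image of $\Theta$ in $A$ is the trace of a semisimple $\rho:\cG\to\GL_n(E)$;
\item the image of $\delta$ in $A$ is $\unr(a)\prod_\tau\tau^{m_\tau}$, with $a\in A^*$ and $m_\tau\in\Z$.
\end{itemize}
Then $P_K(\rho;a)=0$ in $A$.
\end{prop}

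\noindent{\it Proof.} After enlarging $E$, we may assume that the constituents of $\rho$ are absolutely irreducible, and that $A$ is local with residue field $E$. Let $x$ be the corresponding point, $\fm$ its maximal ideal, and $\hat R$ the $\fm$-adic completion of $R$. We will construct an element $\Delta\in\hat R$ lifting $P_K(\rho;a)$, and then show that $\Delta=0$.

\medskip
\noindent{\bf Step 1:} {\it The algebra $S$.}

Put $S=R[\cG]/\ker\Theta$, where $\ker\Theta$ is the kernel of the form $(s,s')\mapsto\Theta(ss')$. Over the total fraction ring of $R$, it is spanned by finitely many $g_i\in\cG$. The map $s\mapsto(\Theta(sg_i))_i$ embeds $S$ in a finite free $R$-module. Hence $S$ is finite over $R$, and $\cG\to S$ is continuous.

Let $\hat S=S\otimes_R\hat R$. Let $\bar S$ be the semisimple algebra $\rho(E[\cG])$, and put $\bar S_A=\bar S\otimes_EA$. The trace form on $\bar S_A$ is non-degenerate. So $R[\cG]\to\bar S_A$ induces a surjection $\hat S\to\bar S_A$ compatible with traces.

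The kernel of this surjection lies in the Jacobson radical. Indeed, if $s$ is in the kernel of $S/\fm S\to\bar S$, then all powers of $s$ have trace zero, and $s^n=0$ by the Cayley-Hamilton identity.

\medskip
\noindent{\bf Step 2:} {\it A module representing the periods.}

An $\hat S$-module $M$ of finite length is a continuous representation of $\cG$ with a commuting action of $R$. Define
$$
H(M)=\Hom_{\varphi,\Gamma}(\cR_R(\delta),D_{rig}(M))=H^0(D_{rig}(M)(\delta^{-1})).
$$
This is a left exact $R$-linear functor with finite-dimensional values. On modules over the finite-dimensional algebra $\hat S/\fm^j\hat S$, it is therefore represented by a finite module $Q_j$. By Yoneda's lemma, $Q_{j+1}/\fm^jQ_{j+1}=Q_j$. Thus $Q=\varprojlim Q_j$ is a finite $\hat S$-module, and
$$
H(M)=\Hom_{\hat S}(Q,M)
$$
for all $M$ of finite length.

\medskip
\noindent{\bf Step 3:} {\it The element $\Delta$.}

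Let $\mathcal P=\bigoplus_\sigma\sigma\otimes D_K(\sigma)^*$, where $\sigma$ runs over the simple $\bar S$-modules, and put $\mathcal P_A=\mathcal P\otimes A$. For finite $\bar S_A$-modules $M$ we have
$$
D_K(M)=\Hom_{\bar S_A}(\mathcal P_A,M),
$$
and $\phi$ is induced by an endomorphism of $\mathcal P$, which we also call $\phi$.

The module $D_{cris}(\cR_A(\delta))$ is free of rank one over $K_0\otimes A$, and $\phi$ acts on it by $a$. It generates $\cR_A(\delta)$ after inverting Fontaine's element $t$. Evaluation on a generator therefore gives a functorial injection
$$
H(M)\hookrightarrow D_K(M)^{\phi=a}.
$$
Equivalently, $\bar Q=\bar S_A\otimes_{\hat S}Q$ is a quotient of $\mathcal P_A/(a-\phi)\mathcal P_A$.

Choose a complement with $\mathcal P\oplus\mathcal P'=\bar S^m$, and let $\bar b$ be the endomorphism $(a-\phi)\oplus1$ of $\bar S_A^m$. Then $\bar Q$ is a quotient of the cokernel of $\bar b$. The determinant of $\bar b$ on $\Hom(\bar S_A^m,\rho\otimes A)$ is $P_K(\rho;a)$.

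Lift $\bar S_A^m\to\bar Q$ to a map $\hat S^m\to Q$. This is surjective by Step 1 and Nakayama's lemma. Its kernel maps onto the kernel of $\bar S_A^m\to\bar Q$. Hence $\bar b$ lifts to a matrix $b\in M_m(\hat S)$ for which the composite
$$
\hat S^m\overset{b}{\longrightarrow}\hat S^m\longrightarrow Q
$$
is zero.

Newton's formulas express the determinant of a matrix of size $mn$ in terms of the traces of its powers. Let $\Delta\in\hat R$ be the result of applying them to the elements $\Theta(\tr b^j)$. Suppose $V$ is a representation of $\hat S$ with trace $\Theta$, free of rank $n$ over some $\hat R$-algebra. Then $\Delta$ maps to the determinant of $b$ on $\Hom(\hat S^m,V)=V^m$. In particular, its image in $A$ is $P_K(\rho;a)$.

\medskip
\noindent{\bf Step 4:} {\it $\Delta=0$.}

Take $Y$ and $\mathcal V$ as above. The ideal $\ker\Theta$ kills the semisimple fibres of $\mathcal V$, so $\mathcal V$ is an $S$-module.

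Let $y\in Y$ lie above $x$, and let $\Sp B$ be an affinoid neighbourhood of $y$. By the finiteness and base change theorems of [KPX, section 4.4], there is a map $d:C^0\to C^1$ of finite projective $B$-modules such that
$$
H^0(D_{rig}(\mathcal V\otimes B')(\delta^{-1}))=\ker(d\otimes B')
$$
functorially for finite-dimensional quotients $B'$ of $B$. So the points of $Y$ at which $H^0$ is nonzero form a Zariski closed set. By hypothesis this set is dense, so it is all of $Y$. Hence $d$ fails to be injective at each generic point of $B$. Since $B$ is reduced, $\ker d$ is a faithful $B$-module.

Let $\hat B$ and $\hat{\mathcal V}$ be the completions at $y$. Passing to the limit in Step 2 gives
$$
\Hom_{\hat S}(Q,\hat{\mathcal V})=\ker(d\otimes\hat B)=(\ker d)\otimes\hat B,
$$
which is a faithful $\hat B$-module. It lies in the kernel of $b$ on $\hat{\mathcal V}^m$, so it is killed by the determinant $\Delta$. Thus $\Delta$ vanishes in $\hat\cO_{Y,y}$ for every $y$ above $x$.

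Finally, $R\to\cO(Y)$ is injective and $Y\to\Sp R$ is proper. By the theorem on formal functions, $\hat R\to\prod_y\hat\cO_{Y,y}$ is injective. $\square$

\section{Galois representations over CM fields}

\subsection{A Hecke operator at $\ell$}

For a smooth representation $\sigma$ of $\GL_n(K)$, let $J(\sigma)$ be the space of $T(\cO_K)$-invariants in its Jacquet module for the upper triangular Borel subgroup. We identify it with the Iwahori invariants, and let the diagonal torus $T(K)$ act so that dominant elements act by the usual double coset operators. Let $e_j$ be the $j$th coordinate cocharacter, and let $U$ be the operator given by $e_1(\varpi)$.

If $\sigma$ is irreducible and $\xi$ is a character occurring in $J(\sigma)$, the numbers
\begin{equation}\label{alpha}
\alpha_j=q^{j-1}\xi(e_j(\varpi))
\end{equation}
are the Frobenius eigenvalues of $(r,N)=\rec(\sigma\otimes|\det|^{(1-n)/2})$. For an unramified twist of the Steinberg representation, $\alpha_j=q^{j-1}\alpha_1$.

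\begin{lem}\label{minpol}
Let $\sigma$ be irreducible and generic, with Iwahori-fixed vectors. If $g$ is a polynomial with $g(U)=0$ on $J(\sigma)$, then $\det(X-r(\Frob_K)\mid\ker N)$ divides $g$.
\end{lem}

\noindent{\it Proof.} Let $\mathcal N$ be the unipotent radical of the standard parabolic of type $(1,n-1)$, and put $s=e_1(\varpi)$. On vectors fixed by $\mathcal N(\cO_K)$, define $U$ to be the sum of the operators $\sigma(xs)$, for $x\in\mathcal N(\cO_K)/s\mathcal N(\cO_K)s^{-1}$. It induces $q^{n-1}s$ on the Jacquet module $\sigma_{\mathcal N}$.

The element $s$ is central in the Levi subgroup, and every irreducible subquotient of $\sigma_{\mathcal N}$ has Iwahori-fixed vectors. So the hypothesis implies that $g(q^{n-1}s)$ kills $\sigma_{\mathcal N}$. Consequently, for every vector $W$ fixed by $\mathcal N(\cO_K)$, we have $U^jg(U)W=0$ for large $j$.

Take $W$ to be the essential Whittaker function for an additive character of conductor zero, with $W(1)=1$. Then $(U^jW)(1)=q^{j(n-1)}W(s^j)$. The $\GL(n)\times\GL(1)$ zeta integral of $W$ is the standard $L$-factor [Ma]. This says that
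$$
\sum_{j\geq0}(U^jW)(1)\,X^j=\det(1-X\,r(\Frob_K)\mid\ker N)^{-1}.
$$
The coefficients eventually satisfy the linear recurrence defined by $g$. Hence the denominator on the right divides $X^{\deg g}g(1/X)$. $\square$

\subsection{The eigenvariety}\label{eig}

Let $\Pi$ be as in Theorem B. By Lemma \ref{bc}, we may assume that $K=L_u$, that the places above $\ell$ are split over the maximal totally real subfield, and that $\Pi$ has Iwahori-fixed vectors at all of them.

Let $G$ be the restriction of scalars to $\Q$ of the quasi-split unitary group in $n$ variables. It has a Shimura datum of abelian type. The group $G(\Q_\ell)$ is a product of general linear groups, one of which is $\GL_n(K)$. We now write $T$ for its diagonal torus, and $\varrho$ for half the sum of the positive roots.

By [FP, Theorem 9.6], $\Pi$ descends to a cuspidal representation $\tilde\pi$ of $G$ which is a non-degenerate limit of discrete series at infinity. By [Ha], its finite part occurs in the interior coherent cohomology of some weight $\kappa$ and degree $i$. Fix a neat level away from $\ell$ at which $\tilde\pi$ has invariants, hyperspecial outside $\Sigma$. Let $\mathbb T$ be the spherical Hecke algebra at the split places outside $\Sigma$.

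We recall what we need from [BP, sections 5 and 6], using the theory with sign $+$. All cohomology groups below are finite slope parts, with commuting actions of $\mathbb T$ and $T(\Q_\ell)$. Each has a cuspidal version which maps to it, and a bar denotes the image. The letter $w$ runs over the Kostant representatives for the Hodge parabolic, and $|w|$ is its length. The longest Weyl element of the Levi subgroup is $w_{0,M}$.

\begin{enumerate}
\item[(a)] There are overconvergent cohomology groups $H^j_w(\kappa)$ and a spectral sequence
$$
E_1^{p,p'}=\bigoplus_{|w|=p}H_w^{p+p'}(\kappa)\Longrightarrow H^{p+p'}(\kappa)
$$
converging to classical coherent cohomology. The same holds, compatibly, for cuspidal cohomology.
\item[(b)] For every continuous character $\nu$ of $T(\Z_\ell)$ there are locally analytic groups $H^j_{w,an}(\nu)$, on which $T(\Z_\ell)$ acts by $\nu$. Both $H^j_w$ and $H^j_{w,an}$ vanish for $j<|w|$. Their cuspidal versions vanish for $j>|w|$.
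\item[(c)] Put $\nu_w=-w^{-1}w_{0,M}(\kappa+\varrho)-\varrho$. There is a map
$$
H^j_w(\kappa)\to H^j_{w,an}(\nu_w)\otimes\nu_w^{-1},
$$
compatible with its cuspidal version. It is the edge map of a BGG spectral sequence whose terms are sums of twists of groups $H_{w,an}$. By (b), it is injective for $j=|w|$.
\item[(d)] Fix a bound $h$ for the slopes of a strictly dominant element of $T(\Q_\ell)$. Over a small enough polydisc about a given weight, the slope $\leq h$ parts of the two kinds of locally analytic cohomology are computed by perfect complexes $C_{cusp}\to C$, compatibly with specialization.
\item[(e)] Let $\kappa'$ be any algebraic weight, and suppose the weight $\nu$ attached to $(w,\kappa')$ in (c) is dominant. If $\nu$ is sufficiently regular in terms of the valuations of a character of $T(\Q_\ell)$, then that character has the same generalized eigenspace in $H^j_{w,an}(\nu)$ as in $H^j(\kappa')\otimes\nu$. The same holds for cuspidal cohomology.
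\end{enumerate}

\noindent Let $J\subset\bar H^i(\kappa)$ be the contribution of one copy of $\tilde\pi$. It is the tensor product of $J(\Pi_u)$ with a nonzero space coming from the other places. We must place all of $J$ in a family, including the Jordan blocks of $U$.

\medskip

\noindent{\it The module $M$.} By (a) and (b), the cuspidal $H^i$ equals the $i$th step of its filtration, while the $(i+1)$st step in $H^i(\kappa)$ is zero. The map between them therefore factors through the two terms $E_\infty^{i,0}$. It follows that $\bar H^i(\kappa)$ is a subquotient of $\bigoplus_{|w|=i}\bar H^i_w(\kappa)$. By (c), $J$ is then a subquotient of
$$
\bigoplus_{|w|=i}\bar H^i_{w,an}(\nu_w)^{\leq h}\otimes\nu_w^{-1}
$$
for large $h$.

Let $\Sp\Lambda$ be a small polydisc of weights $\mu$ about the trivial character. For $|w|=i$, apply (d) to the weights $\nu_w\mu$, and put
$$
M_w=\im\big(H^i(C_{cusp})\to H^i(C)\big)\otimes\nu_w^{-1},\qquad M=\bigoplus_{|w|=i}M_w.
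$$
By (b), $C$ is represented by a complex of projective modules in degrees $\geq i$. So $M_w$ is finite and torsion-free over $\Lambda$. Also by (b), $H^i(C_{cusp})$ commutes with specialization. Hence for every $\mu$ there is a surjection
\begin{equation}\label{spec}
M_w\otimes k(\mu)\twoheadrightarrow\bar H^i_{w,an}(\nu_w\mu)^{\leq h}\otimes\nu_w^{-1}.
\end{equation}
By generic flatness it is bijective on a dense Zariski open set. Taking $\mu=1$, we see that $J$ is a subquotient of a fibre of $M$.

Let $R\subset\End_\Lambda(M)$ be the $\Lambda$-algebra generated by $\mathbb T$ and $T(\Q_\ell)$. It is finite over $\Lambda$. The resulting character $\xi:T(\Q_\ell)\to R^*$ restricts to the universal weight on $T(\Z_\ell)$.

\medskip

\noindent{\it Classical points.} Consider algebraic $\mu$ for which (\ref{spec}) is bijective and $\nu=\nu_w\mu$ is dominant and very regular. These are Zariski dense in $\Sp\Lambda$. Let $Z_w$ be the set of points of $\Sp R$ occurring in the corresponding fibres of $M_w$, and let $Z=\bigcup_wZ_w$.

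Units of an affinoid algebra have bounded valuation, so (e) applies, and these fibres are classical. By [Ha], interior cohomology is a semisimple module for the finite adelic group. Its constituents here come from discrete automorphic representations $\pi'$ with infinitesimal character $\nu+\varrho$.

Let $z\in Z_w$ come from $\pi'$. Then $\xi_z\mu^{-1}$ occurs in the Jacquet module of $\pi'$, and (\ref{alpha}) defines numbers $\alpha_j(z)$ at $u$. Write $\nu_{\tau,j}$ for the coordinates of $\nu$, and put $h_{\tau,j}(z)=j-1-\nu_{\tau,j}$. Boundedness of $\val\xi$ gives
\begin{equation}\label{slope}
\val\alpha_j(z)=\val(\varpi)\sum_\tau h_{\tau,j}(z)+O(1),
\end{equation}
uniformly in $z$. These valuations are far apart. So $\pi'_u$ is an irreducible unramified principal series with multiplicity-free Jacquet module. The same holds at the other places above $\ell$.

Thus $R$ acts semisimply on each of our fibres. An element of $R$ vanishing on $Z$ kills a dense set of fibres of each torsion-free module $M_w$, so it is zero. We conclude that $R$ is reduced and that $Z$ is Zariski dense.

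Since $\nu$ is very regular, the Arthur parameter of $\pi'$ is trivial on $\mathrm{SL}_2$. By [Mo2] and [BLGGT, Theorem 2.1.1], $\pi'$ has a Galois representation $\rho_z$. It is crystalline at $u$, with weights $h_{\tau,j}(z)$ and Frobenius eigenvalues $\alpha_j(z)$. By (\ref{slope}) and weak admissibility, the flag defined by this ordering of the eigenvalues is in general position with respect to the Hodge filtration. So $D_{rig}(\rho_z)$ is strictly trianguline, with parameters
\begin{equation}\label{par}
\unr(\alpha_j(z))\prod_\tau\tau^{-h_{\tau,j}(z)}=\big((\xi_z\nu_w)\circ e_j\big)\cdot\unr(q^{j-1})\prod_\tau\tau^{1-j}.
\end{equation}

The integral Hecke operators are power-bounded, so after shrinking the polydisc they lie in a compact subring of $R$. As in [BP], Chenevier's interpolation result [Ch, Proposition 7.1.1] gives a continuous pseudocharacter $\Theta:G_L\to R$, unramified outside $\Sigma$, with $\Theta_z=\tr\rho_z$ for $z\in Z$. Its values at the Frobenius elements of split places are the usual elements of $\mathbb T$.

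\subsection{Proof of Theorem B}

Choose an integer $m$ larger than all coordinates of all the $\nu_w$, and put
$$
\delta=(\xi\circ e_1)\prod_\tau\tau^m:K^*\to R^*.
$$
For every $w$ and every $z\in Z_w$, the module $\cR(\delta_z)$ embeds in the first step of the triangulation (\ref{par}).

Let $A$ be the image of $R$ in $\End(J)$. The algebra $\mathbb T$ acts on $J$ by scalars. By the Chebotarev density theorem, the image of $\Theta$ in $A$ is $\tr\rho_{\Pi,\iota}$. The image of $\delta$ is $\unr(U)\prod_\tau\tau^m$. Proposition \ref{key} now gives
$$
P_K(\rho_{\Pi,\iota};U)=0\quad\text{on }J(\Pi_u).
$$
Since $\Pi_u$ is generic, Lemma \ref{minpol} yields the asserted divisibility. If $N=0$, then $P_K$ has degree $n$. So $\rho_{\Pi,\iota}|_{G_K}$ is crystalline, and the two polynomials agree.

Finally, return to the original field $L$, and suppose that $N=0$ and $r$ is a sum of characters. Let $\sigma\in W_{L_u}$ have positive valuation. By local class field theory, $\sigma$ is a Frobenius element of some finite abelian extension $K/L_u$ with $r(I_K)=1$. So $\sigma$ has the same trace on $r$ as on $\WD(\rho_{\Pi,\iota}|_{G_{L_u}})$. These traces determine a semisimple representation of the Weil group. $\square$

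\medskip

\noindent We will need one more consequence of the construction.

\begin{lem}\label{st}
In the setting of section \ref{eig}, suppose $\Pi_u$ is an unramified twist of the Steinberg representation. Then there is a representation $V$ of $G_L$, with semisimplification $\rho_{\Pi,\iota}$, such that $D_{rig}(V)$ is trianguline with ordered parameters $\unr(q^{j-1}\alpha)\prod_\tau\tau^{-h_{\tau,j}}$, for some $\alpha$ and some integers $h_{\tau,j}$.
\end{lem}

\noindent{\it Proof.} A system of eigenvalues in $J$ gives a point $x$ in the support of some $M_w$. Apply [BC, Lemma 7.8.11] to this reduced support. On a dense set of points, the bundle $\mathcal V$ is strictly trianguline with the parameters (\ref{par}). By [KPX, Theorem 6.3.13], every fibre is then trianguline with those parameters, up to algebraic characters. Take a fibre above $x$. $\square$

\section{Galois representations associated to $\pi$}

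Write $\rho=\rho_{\pi,\iota}$, and let $\Pi$ be the lift of $\pi$ to $\GL(4)$. Let $v|\ell$, and let $K/F_v$ be a finite Galois extension with $r_v(I_K)=1$. Apply Theorem B to the twist in section \ref{lift}, with $\psi$ unramified at $u$. Removing the crystalline character $\psi$, we obtain
\begin{equation}\label{div}
\det(X-r_v(\Frob_K)\mid\ker N_v)\quad\text{divides}\quad P_K(\rho;X).
\end{equation}
This proves part 1 of Theorem A, and the potential crystallinity in part 2.

\subsection{Potential semistability}

We prove part 3. By [Be], it suffices to show that $\rho$ is de Rham at $v$. We may assume $N_v\neq0$.

Let $d=[F_v:\Q_\ell]$. At each $\tau$ above $v$ the Sen weights are $a_\tau,a_\tau,b_\tau,b_\tau$, with $a_\tau+b_\tau=\bw$ and $b_\tau-a_\tau=k_1(\tau)-1\geq1$. Let $a$ and $b$ be the averages of the $a_\tau$ and the $b_\tau$. In both cases of part 3, we have
\begin{equation}\label{gap}
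\sum_{\tau'\neq\tau}(b_{\tau'}-a_{\tau'})<d\qquad\text{for every }\tau.
\end{equation}

\noindent{\it Fontaine's operator.} Since the Sen weights are integers, Fontaine's exact tensor functor $D_{pdR}$ applies [Fo]. For each $\tau$ it gives a four-dimensional filtered space $\cD_\tau$, with a nilpotent operator $\theta_\tau$ preserving the filtration. The kernel of $\theta_\tau$ is the $\tau$-component of $D_{dR}$. We must show that every $\theta_\tau$ is zero.

Let $\Fil_\tau$ be the two-dimensional step of the filtration. The isomorphism $\rho\simeq\rho^\vee\otimes\chi$ gives a perfect pairing on $\cD_\tau$. The operator $\theta_\tau$ is skew, so its kernel and image are each other's orthogonals. Also $\Fil_\tau$ is its own orthogonal, as $2b_\tau>\bw$. We claim that
\begin{equation}\label{rk1}
\operatorname{rank}\theta_\tau=1\ \Longrightarrow\ \im\theta_\tau\subset\Fil_\tau\subset\ker\theta_\tau.
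\end{equation}
The two inclusions are equivalent, by taking orthogonals. If the second failed, then $\im\theta_\tau=\theta_\tau(\Fil_\tau)\subset\Fil_\tau$, so the first would hold. This proves the claim.

\medskip

\noindent{\it Slopes.} Take $K$ as in (\ref{div}), and put $D=D_{cris}(\rho|_{G_K})$. Define the slope of an eigenvalue $\alpha$ of $\phi$, or of $r_v(\Frob_K)$, to be $\val(\alpha)/f$. Call a submodule $D'\subset D$ \emph{stable} if it is preserved by $\varphi$ and $\Gal(K/F_v)$. By Galois descent, it defines subspaces $D'_\tau\subset\ker\theta_\tau$ of dimension equal to its rank.

The standard inequality $t_H\leq t_N$ holds for submodules of $D_{cris}$ of any representation. It says that the sum of the slopes of $D'$ is at least the average over $\tau$ of the sums of the Hodge weights of $D'_\tau$. Together with (\ref{gap}), it gives three facts.
\begin{enumerate}
\item[(i)] Every slope of $D$ is at least $a$.
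\item[(ii)] A stable line with $D'_\tau\subset\Fil_\tau$ for some $\tau$ has slope $>b-1$.
\item[(iii)] A stable plane with $D'_\tau\cap\Fil_\tau\neq0$ for some $\tau$ has total slope $>\bw-1$.
\end{enumerate}

The parameter $(r_v,N_v)$ is symplectic, its multiplier has slope $\bw$, and $N_v$ lowers slopes by one. So its Jordan type is $(2,1,1)$, $(2,2)$ or $(4)$. The total slope of $\ker N_v$ is, respectively,
$$
\bw+\tfrac12(\bw-1),\qquad\bw-1,\qquad\tfrac12(\bw-3).
$$

\noindent{\it Monodromy of rank one or two.} Suppose $\theta_\tau\neq0$. By (\ref{div}), $D$ has rank two or three.

If $D$ has rank two, then $N_v$ has rank two and $D$ has total slope $\bw-1$. By (iii), $D_\tau$ is a complement to $\Fil_\tau$. The nilpotent operator $\theta_\tau$ kills $D_\tau$ and a line in $\Fil_\tau$, so it has rank one. By (\ref{rk1}) it kills all of $\Fil_\tau$, which is a contradiction.

If $D$ has rank three, then $D_\tau=\ker\theta_\tau$ and $\theta_\tau$ has rank one. The radical $D'$ of the pairing on $D$ is a stable line, with $D'_\tau=\im\theta_\tau$. By (\ref{rk1}) and (ii), its slope $s$ exceeds $b-1$. The quotient $D/D'$ carries a perfect pairing, so it has total slope $\bw$. There are two cases.
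\begin{itemize}
\item If $N_v$ has rank one, then (\ref{div}) gives $s=\frac12(\bw-1)\leq b-1$.
\item If $N_v$ has rank two, then $D$ has slopes $s_1,s_2,s_3$ with $s_1+s_2=\bw-1$. Hence $s=s_3-1$, so $s$ must be $s_1$ or $s_2$. By (i), $s\leq\bw-1-a=b-1$.
\end{itemize}
Both are contradictions.

\medskip

\noindent{\it Monodromy of rank three.} Here (\ref{div}) and (i) give $\frac12(\bw-3)\geq a$, that is, $b-a\geq3$. This is impossible in weight $(2,2)$, so $F_v=\Q_\ell$.

The representation $\Pi_v$ is a twist of the Steinberg representation. Choose $\psi$ in section \ref{lift} to make the twist at $u$ unramified, and apply Lemmas \ref{bc} and \ref{st} with $K=\Q_\ell$. It suffices to show that the resulting $V$ is de Rham on $G_{\Q_\ell}$, since $\rho\otimes\psi$ restricts there to a sum of subquotients of $V$.

We keep the notation $a,a,b,b$ for the Sen weights of $V$. Its parameters are $\unr(\ell^{j-1}\alpha)\tau^{-h_j}$, where the $h_j$ are these weights in some order. The module $D_{rig}(V)$ is \'etale, so it has degree zero and its submodules have non-negative degree. The first condition gives $\val(\ell\alpha^2)=a+b-2$. The second then gives $h_1+h_2\leq a+b-2$. Hence $(h_j)=(a,a,b,b)$.

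Let $D_2$ be the rank two step of the triangulation. Both $D_2$ and $D_{rig}(V)/D_2$ are crystalline twists of extensions of $\cR(\unr(\ell))$ by $\cR$. The space of such extensions is $H^1(\cR(|\cdot|))$, which is one-dimensional [Co]. It contains a non-split semistable extension. Namely, take the module attached in [Be] to the filtered $(\varphi,N)$-module with eigenvalues $1,\ell$, with $N\neq0$ and with trivial filtration. So all these extensions are de Rham.

It follows that $\theta$ vanishes on $\mathcal C=D_{pdR}(D_2)$ and on $D_{pdR}(V)/\mathcal C$. The plane $\mathcal C$ has weights $a,a$, so it is a complement to $\Fil$. Thus $\theta(\Fil)\subset\Fil\cap\,\mathcal C=0$, and $\theta=0$. This proves part 3. $\square$

\medskip

\noindent The Corollary follows, since the case $F=\Q$, $k_2\geq3$ is known.

\subsection{Irreducibility}

The next two lemmas hold for every $\ell$. The first is a form of the weak summand arguments of [Ra] and [BH]. For $F=\Q$, the first assertion of the second is in [We].

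\begin{lem}\label{nochar}
There is no Hecke character $\psi$ of $F$ such that $\psi(\varpi_v)$ is a Satake parameter of $\Pi_v$ for almost all $v$.
\end{lem}

\noindent{\it Proof.} After twisting, assume $\psi=1$. If a matrix has eigenvalue $1$, the sum of its even exterior powers has the same eigenvalues as the sum of its odd exterior powers. By Kim [Kim], $\wedge^2\Pi$ is an isobaric automorphic representation. So
$$
1\boxplus\wedge^2\Pi\boxplus\omega_\Pi\qquad\text{and}\qquad\Pi\boxplus(\Pi^\vee\otimes\omega_\Pi)
$$
agree at almost all places. This contradicts the uniqueness of isobaric decompositions [JS]. $\square$

\medskip

\noindent Call a two-dimensional representation of $G_F$ \emph{potentially modular} if, over some totally real Galois extension, it is irreducible and attached to a regular algebraic cusp form on $\GL(2)$.

\begin{lem}\label{two}
If $\rho$ is reducible, then $\rho=\rho_1\oplus\rho_2$, where each $\rho_i$ is irreducible of dimension two, has determinant $\chi$, and has distinct Sen weights at every $\tau$. The $\rho_i$ are not both potentially modular.
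\end{lem}

\noindent{\it Proof.} A Galois character with integral Sen weights comes from an algebraic Hecke character. By Lemma \ref{nochar}, $\rho$ has no one-dimensional constituent. So $\rho=\rho_1\oplus\rho_2$ with irreducible summands of dimension two. Put $\eta=\chi^{-1}\det\rho_1$, so that $\eta^{-1}=\chi^{-1}\det\rho_2$.

For a virtual representation, let $p(\cdot)$ denote the order of the pole of its partial $L$-function at $s=1$, when this function is meromorphic. We have $p(\rho\otimes\rho^\vee)=1$ by [JS]. By [Kim], $p$ is defined on all finite order twists of $W=\wedge^2\rho\otimes\chi^{-1}$. We write $\ad\rho_i=\rho_i\otimes\rho_i^\vee$.

Suppose first that $\rho_2\simeq\rho_1^\vee\otimes\chi=\rho_1\otimes\eta^{-1}$. Then $\eta(\Frob_v)$ is a ratio of two Satake parameters. Its absolute value lies strictly between $q_v^{-1}$ and $q_v$, by [JS]. Since $F$ is totally real, $\eta$ is an integral power of $\epsilon$ up to finite order, so $\eta$ has finite order. Now
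$$
\ad\rho_1=W-\eta-\eta^{-1},\qquad\rho\otimes\rho^\vee=\ad\rho_1\otimes(1+1+\eta+\eta^{-1}).
$$
The Euler factors of $W$ are real, because $W$ corresponds to a unitary self-dual representation. So those of $\ad\rho_1$ are real, and $p(\ad\rho_1\otimes\eta)=p(\ad\rho_1\otimes\eta^{-1})$. This makes $p(\rho\otimes\rho^\vee)$ even, a contradiction.

Hence $\rho_i\simeq\rho_i^\vee\otimes\chi$ for both $i$, so $\rho_i\simeq\rho_i\otimes\eta$. If $\eta\neq1$, both $\rho_i$ are induced from algebraic characters of a quadratic extension. They are then automorphic, which contradicts the cuspidality of $\Pi$. So $\det\rho_i=\chi$. The two Sen weights of $\rho_i$ at $\tau$ add up to $\bw$. They are distinct, since $\bw/2$ does not occur in (\ref{wts}).

We now have $\rho_1\otimes\rho_2^\vee=W-1-1$, and therefore
$$
\rho\otimes\rho^\vee=\ad\rho_1+\ad\rho_2+2\,(W-1-1).
$$
Suppose $\rho_i$ becomes modular over $F'$. By Brauer's theorem, write the trivial character of $\Gal(F'/F)$ as $\sum n_j\operatorname{Ind}\psi_j$, with characters $\psi_j$ of solvable subgroups. By solvable descent, $\rho_i$ is modular over the fixed field of each subgroup. The Rankin-Selberg $L$-function of $\ad\rho_i\otimes\psi_j$ over that field has a simple pole at $s=1$ if $\psi_j=1$, and is finite and nonzero there otherwise. So $p(\ad\rho_i)=\sum_{\psi_j=1}n_j=1$. If this holds for both $i$, then $p(\rho\otimes\rho^\vee)$ is again even. $\square$

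\medskip

\noindent{\it The rational case.} If $F=\Q$ and $\rho$ is reducible, the $\rho_i$ are odd, and they are de Rham with distinct weights by the Corollary. For odd $\ell$, every irreducible two-dimensional representation of $G_\Q$ with these properties, unramified almost everywhere, is modular up to twist. The last cases of this theorem are in [Pan] and [Zh]. This contradicts Lemma \ref{two}.

\medskip

\noindent{\it The general case.} Take $\ell$ large, unramified in $F$, and such that $\pi$ is unramified above $\ell$. By part 1, $\rho$ is crystalline above $\ell$, with weights in the Fontaine-Laffaille range [FL].

We first show, by an argument going back to Serre and Ribet, that the reduction $\bar\rho^{ss}$ has a one-dimensional constituent $\bar\psi$ for only finitely many $\ell$. Suppose not. Semisimplified local-global compatibility shows that the conductor of $\bar\psi$ away from $\ell$ divides a fixed ideal $\mathfrak f$. By [FL], the restriction of $\bar\psi$ to the units above $\ell$ is the reduction of $\prod_\tau\tau^{-h_\tau}$, where each $h_\tau$ belongs to (\ref{wts}). We may assume the tuple $(h_\tau)$, indexed by the real places, is the same for infinitely many $\ell$.

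Let $x\equiv1\pmod{\mathfrak f}$ be a totally positive unit. The algebraic integer $\prod_\tau\tau(x)^{h_\tau}-1$ is divisible by primes above infinitely many $\ell$, so it is zero. By Dirichlet's unit theorem, all $h_\tau$ equal one integer $h$. So $\bar\psi\bar\epsilon^{\,h}$ is a character of the narrow ray class group of conductor $\mathfrak f$. For infinitely many $\ell$ it is the reduction of the same complex character $\psi_0$.

The Hecke polynomials of $\pi$ have algebraic coefficients [BHR]. For almost all $v$, the value of the polynomial at $\psi_0(\varpi_v)q_v^h$ is divisible by primes above infinitely many $\ell$. It therefore vanishes, contrary to Lemma \ref{nochar}.

Now suppose that $\ell$ is large and $\rho=\rho_1\oplus\rho_2$. We have just seen that each $\bar\rho_i$ is irreducible. If it became reducible over $F(\zeta_\ell)$, it would be induced from the quadratic subextension, which is ramified at each $v|\ell$. Its projective image would be dihedral of order prime to $\ell$. The image of inertia at $v$ would be cyclic and not contained in the rotation subgroup, so it would have order two.

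On the other hand, let $\ell^f$ be the order of the residue field at $v$, and put $C=\max_\tau(k_1(\tau)+k_2(\tau)-3)$. By [FL], the ratio of the two inertial characters of $\bar\rho_i$ is a fundamental character of level $2f$ raised to the power
$$
\sum_{j=0}^{2f-1}d_j\ell^j,\qquad0<|d_j|\leq C.
$$
For $\ell>2C+1$, twice this exponent is nonzero and smaller than $\ell^{2f}-1$ in absolute value. So the ratio does not have order two, and $\bar\rho_i|_{G_{F(\zeta_\ell)}}$ is irreducible.

Each $\rho_i$ is also totally odd and regular. It is potentially diagonalizable by [BLGGT, Lemma 1.4.3]. For $\ell\geq7$ these are the hypotheses of [BLGGT, Theorem C], so both $\rho_i$ are potentially modular. This contradicts Lemma \ref{two}, and proves part 4. $\square$

\subsection{Local-global compatibility}

It remains to prove (\ref{lgc}) when $N_v=0$.

Suppose first that $v\nmid\ell$. Since $\Pi_v$ is generic and $N_v=0$, there is no nonzero map $r_v\to r_v\otimes|\cdot|^{\pm1}$. So the monodromy operator of $\rho$ vanishes, and (\ref{lgc}) follows from the semisimplified statement.

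Now let $v|\ell$. We know that $\rho$ is potentially crystalline at $v$, so it suffices to compare the traces of each $\sigma\in W_{F_v}$ of positive valuation. Choose a finite Galois extension $K''/F_v$ with $r_v(I_{K''})=1$. After enlarging it by an unramified extension, we may assume that $K''$ is unramified over the fixed field $K$ of $\sigma$, and that $\sigma$ is a Frobenius element of $K$. The difficulty is that $K/F_v$ need not be Galois.

Choose a totally real solvable Galois extension $F''/F$, with completion $K''$ at a place above $v$, over which $\Pi$ stays cuspidal. Let $F'$ be the fixed field of $\sigma$ in $F''$. It has a place $v'$ with completion $K$. We claim that over $F'$ there is a $\pi'$ as in Theorem A with
$$
\rho_{\pi',\iota'}\simeq\rho_{\pi,\iota'}|_{G_{F'}}\qquad\text{for all }\ell'\text{ and }\iota':\bar\Q_{\ell'}\simeq\C.
$$

Over $F''$ such a representation exists by base change. We descend through steps $F_1/F_2$ of prime degree. Suppose $\pi_1$ has been found over $F_1$. Its lift $\Pi_1$ is Galois invariant by strong multiplicity one, so it is the base change of a cuspidal $\Pi_2$ over $F_2$ [AC]. The twisted exterior square $L$-function of $\Pi_1$ is a product of twisted exterior square $L$-functions of $\Pi_2$. One of these has a pole at $s=1$. As all real places split, section \ref{lift} shows that $\Pi_2$ is the lift of some $\pi_2$ as in Theorem A.

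By part 4, we can choose $\iota'$ such that $\rho_{\pi_1,\iota'}$ is irreducible. Its two extensions $\rho_{\pi_2,\iota'}$ and $\rho_{\pi,\iota'}|_{G_{F_2}}$ then differ by a character of $\Gal(F_1/F_2)$. After twisting $\pi_2$ by this character, they agree. Comparing Frobenius polynomials shows that they agree for every $\iota'$. This proves the claim.

Apply semisimplified local-global compatibility at $v'$ for a prime $\ell'\neq\ell$. It shows that the parameter of $\pi'$ at $v'$ has Weil group representation $r_v|_{W_K}$, which is unramified. Its monodromy is zero, because this is so after base change to $K''$. Applying (\ref{div}) to $\pi'$ at $v'$, we find
$$
P_K(\rho;X)=\det(X-r_v(\sigma)).
$$
So $\sigma$ has the same trace on both sides of (\ref{lgc}). This completes the proof of Theorem A. $\square$

\end{document}
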